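\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}

\begin{document}
\begin{center}
{\bf\Large A short proof of the weak Harnack inequality and of H\"older
regularity for nonlocal in time subdiffusion equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7em}

\begin{abstract}
Kubica, Ryszewska and Zacher proved a weak Harnack inequality and interior
H\"older estimates for subdiffusion equations with a general $\mathscr{PC}$
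kernel, measurable coefficients and a source term in a mixed Lebesgue space.
We give a short, self-contained proof of both results. It uses neither
logarithmic estimates nor the Bombieri--Giusti lemma, and no covering argument.
Instead, one energy estimate for small positive powers is applied to truncations
of the supersolution. Two of the four original assumptions on the kernel are not
needed.
\end{abstract}

\section{Introduction and main results}

The purpose of this paper is to simplify the local regularity theory for the
equation
\begin{equation}\label{eq}
\partial_t\big(k*(u-u_0)\big)-\divv\big(A(t,x)Du\big)=f
\quad\mbox{in }\Omega_T=(0,T)\times\Omega,
\end{equation}
where $\Omega\subset\R^N$, $N\ge1$, is a bounded domain, $D$ is the spatial
gradient and $(k*v)(t)=\int_0^tk(t-s)v(s)\,ds$. The model kernel is
$k(t)=t^{-\alpha}/\Gamma(1-\alpha)$ with $\alpha\in(0,1)$, which gives a
fractional time derivative.

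For the model kernel and measurable coefficients, the weak Harnack inequality
and H\"older continuity are due to Zacher \cite{Zharnack,Zholder}. Allen,
Caffarelli and Vasseur \cite{ACV} obtained H\"older estimates when the diffusion
is nonlocal in space as well. Kubica, Ryszewska and Zacher treated derivatives
of distributed order in \cite{KRZdistr}, and general kernels together with
unbounded $f$ in \cite{KRZ}. The weak Harnack inequality of \cite{KRZ} is in
turn an ingredient of the full Harnack inequality in one space dimension
\cite{RZ}.

The proofs in \cite{Zharnack,KRZdistr,KRZ} follow Moser's scheme \cite{Moser71}.
Mean value inequalities for negative and for positive powers of $u$ are joined
by weak $L_1$ estimates for $\log u$ and the lemma of Bombieri and Giusti
\cite{BG}. The logarithmic estimates are the hardest part of \cite{KRZ}. They
require a comparison principle and series expansions for Volterra equations with
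an unbounded coefficient, a lower bound for $-\dot k$, and cylinders that are
short in time. We show that this part can be left out altogether and that the
remaining steps can be shortened considerably.

We make the following two assumptions on $k$ and its companion kernel $l$.
\begin{itemize}
\item[(K0)] The functions $k,l\in L_{1,loc}([0,\infty))\cap C^1((0,\infty))$ are
nonnegative and nonincreasing, and $k*l=1$ on $(0,\infty)$. In particular,
$(k,l)$ is a $\mathscr{PC}$ pair in the sense of \cite{KRZ}.
\item[(K1)] For some $p_0>1$, $t_*>0$ and $\overline c\ge1$,
\[
\frac1t\int_0^tl(s)^{p_0}\,ds\le\overline c\,l(t)^{p_0},\qquad 0<t\le t_*.
\]
\end{itemize}
A prime on an exponent denotes its H\"older conjugate, and $L_{q_1,q_2}$ stands
for $L_{q_1}$ in time with values in $L_{q_2}$ in space. The conditions on the
data are as follows.
\begin{itemize}
\item[(H1)] $A=(a_{ij})$ is measurable and $\sum_{i,j}|a_{ij}|^2\le\Lambda^2$
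a.e.\ in $\Omega_T$.
\item[(H2)] $(A\xi|\xi)\ge\nu|\xi|^2$ a.e.\ in $\Omega_T$ for all $\xi\in\R^N$,
where $\nu>0$.
\item[(H3)] $u_0\in L_2(\Omega)$ and $f\in L_{q_1,q_2}(\Omega_T)$, where
$q_1,q_2\in[1,\infty]$ and
\[
\frac{p_0'}{q_1}+\frac N{2q_2}=1-d\quad\mbox{for some }d\in(0,1).
\]
\end{itemize}
We call $u\in L_2((0,T);H^1_2(\Omega))$ a {\em weak solution (supersolution)} of
\eqref{eq} in $\Omega_T$ if
\[
\int_{\Omega_T}\Big(-\eta_t\,[k*(u-u_0)]+(ADu|D\eta)-f\eta\Big)\,dx\,dt
=0\quad(\ge0)
\]
for all nonnegative $\eta\in C_0^\infty((-\infty,T)\times\Omega)$. These
conventions cover all exponents and all weak (super)solutions admitted in
\cite{KRZ}.

We use the cylinders of \cite{KRZ}. The function $1*l$ is concave, vanishes at
$0$ and increases to $r_0^2:=\int_0^\infty l\,dt\in(0,\infty]$. Hence for
$r\in(0,r_0)$ there is exactly one $\Phi(r)>0$ with $(1*l)(\Phi(r))=r^2$. Given
$t_0$, $x_0$, $r$, $\delta$ and $\tau$, put
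\begin{align*}
Q_-&=\big(t_0,\,t_0+\delta\tau\Phi(2r)\big)\times B(x_0,\delta r),\\
Q_+&=\big(t_0+(2-\delta)\tau\Phi(2r),\,t_0+2\tau\Phi(2r)\big)\times
B(x_0,\delta r).
\end{align*}
Lebesgue measure is written $|\cdot|$, and $y^\pm=\max\{\pm y,0\}$. The critical
exponent is
\[
\kappa=\frac{2p_0+N(p_0-1)}{2+N(p_0-1)}>1,\qquad\mbox{that is,}\quad
\kappa'=p_0'+\frac N2 .
\]

\begin{theorem}\label{harnack}
Assume (K0), (K1) and (H1)--(H3). Let $\delta\in(0,1)$, $\tau>0$ and
$0<p<\kappa$. Let $t_0\ge0$ and $r\in(0,r_0/2)$ satisfy
$2\tau\Phi(2r)\le\min\{t_*,T-t_0\}$, and let $B(x_0,r)\subset\Omega$. If $u\ge0$
is a weak supersolution of \eqref{eq} in $(0,t_0+2\tau\Phi(2r))\times B(x_0,r)$
and $u_0\ge0$ in $B(x_0,r)$, then
\[
\Big(\frac1{|Q_-|}\int_{Q_-}u^p\,dx\,dt\Big)^{1/p}
\le C\Big(\einf_{Q_+}u+r^{2-\frac N{q_2}}\Phi(2r)^{-\frac1{q_1}}
\|f^-\|_{L_{q_1,q_2}(\Omega_T)}\Big),
\]
where $C=C(\nu,\Lambda,\delta,\tau,N,p,p_0,q_1,q_2,\overline c)$.
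\end{theorem}

\begin{theorem}\label{holder}
Assume (K0), (K1), (H1)--(H3) and $u_0\in L_\infty(\Omega)$. Let
$V\subset\Omega_T$ have positive distance from the parabolic boundary of
$\Omega_T$. Then every bounded weak solution $u$ of \eqref{eq} in $\Omega_T$ has
a representative with
\[
\|u\|_{C^{0,\ve}(V)}\le C\big(\|u\|_{L_\infty(\Omega_T)}
+\|u_0\|_{L_\infty(\Omega)}+\|f\|_{L_{q_1,q_2}(\Omega_T)}\big).
\]
The exponent $\ve\in(0,1)$ depends only on
$\nu,\Lambda,N,p_0,q_1,q_2,\overline c$. The constant $C$ depends in addition on
the above distance, on $t_*$ and on $l(t_*)$.
\end{theorem}

\begin{remark}\rm
Theorem \ref{harnack} contains \cite[Theorem 1.1]{KRZ}: take there $\tau^*=1/2$
and any $r^*$ with $\Phi(2r^*)\le t_*$. Theorem \ref{holder} gives
\cite[Theorem 1.2]{KRZ}. The assumptions (K2) and (K3) of \cite{KRZ}, which
bound $-\dot k$ from below and from above, are not used, and $\tau$ need not be
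small.
\end{remark}

\begin{remark}\rm
The dependence of the H\"older constant on $t_*$ and on the size of $l$ is
implicit in \cite{KRZ}, where it enters through $r^*$ and the lower bound for
$\Phi$. Some dependence of this kind is necessary. Replacing $(k,l)$ by
$(nk,l/n)$ changes none of the constants in the assumptions, while for $A=I$ and
$f=0$ the solutions of the Dirichlet problem tend, as $n\to\infty$, to the
possibly discontinuous function $u_0$.
\end{remark}

Let us describe the proof of Theorem \ref{harnack}. We rescale the kernel along
with the solution, so that all estimates take place on one cylinder, and we
normalise $u$ so that its infimum over $Q_+$ is less than $1/2$. A De Giorgi
lemma then shows that $u<1$ on a set of definite measure at late times. The main
observation is that the energy estimate for $w=(1+u)^{\gamma/2}$ carries a factor
$1/\gamma$ in front of $|Dw|^2$. If $u$ is truncated at height
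$\gamma^{-1/\gamma}$, then $w^2\le2/\gamma$, and so $Dw$ is bounded in $L_2$
uniformly in $\gamma$. Poincar\'e's inequality bounds $w$ at some late times, and
the same energy estimate carries this bound back to early times. Finitely many
Moser steps now bound the truncated function by $C^{1/\gamma}$ in
$L_{\bar p}(Q_-)$, where $p<\bar p<\kappa$. As $\gamma\to0$, the height
$\gamma^{-1/\gamma}$ outgrows every power of $C^{1/\gamma}$, and this yields the
$L_p$ estimate for $u$ itself.

Several ingredients are known, although we prove them here. Lemma \ref{chain} is
a form of the fundamental identity for $\partial_t(k*\cdot)$, see
\cite{GLS,Zbound}. Shifting time, convolving energy inequalities with $l$, and
the embedding in Lemma \ref{embed} come from \cite{Zbound,Zharnack,KRZ}.
Lemma \ref{degiorgi} is De Giorgi's iteration in the global form of Stampacchia
\cite{St}; nonconstant truncation levels are used for nonlocal problems in
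\cite{CCV,ACV}. Lemma \ref{moser} is Moser's iteration for small positive powers
\cite{Moser64}. Choosing the exponent according to the size of the function is
also the idea behind the lemma of Bombieri and Giusti. The proof of
Theorem \ref{holder} combines the classical argument of \cite[Theorem 8.22]{GT}
with an induction over all previous scales, as in \cite{Si,KRZdistr,KRZ}. Apart
from basic real analysis, we quote only the inequalities of Poincar\'e and
Gagliardo--Nirenberg.

Section 2 contains the reduction to the unit cylinder and three elementary
lemmas. Theorem \ref{harnack} is proved in Section 3 and Theorem \ref{holder} in
Section 4.

\section{Preliminaries and auxiliary results}

\subsection{Kernels, time shifts and scaling}

Concavity of $1*l$ and monotonicity of $k$ give, for $s,t>0$,
\begin{equation}\label{kern}
\min\{1,s\}\le\frac{(1*l)(st)}{(1*l)(t)}\le\max\{1,s\},\qquad
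k(t)\,(1*l)(t)\le(k*l)(t)=1 .
\end{equation}
Let $K\ge1$. We say that a pair satisfying (K0) is {\em $K$-normalised} if
\[
l\ge K^{-1}\ \mbox{ on }(0,1]\qquad\mbox{and}\qquad\|l\|_{L_{p_0}(0,1)}\le K .
\]
In this case $\|l\|_{L_1(0,1)}\le K$ and $\|k\|_{L_1(0,1)}\le K(k*l)(1)=K$.

Put $B_s=B(0,s)$, $B=B_1$, $Q=(0,1)\times B$ and $Q^*=(-\infty,1)\times B$.
Functions on $Q$ or on $(0,1)$ are always extended by zero to $t\le0$.
Differential inequalities are meant in the sense of distributions. Thus an
inequality in $Q^*$ may be tested with functions that do not vanish at $t=0$.

\begin{lemma}\label{scale}
Assume (K0) and (K1). Let $t_0\ge0$, $0<\rho\le t_*$ and
$Z=(t_0,t_0+\rho)\times B(x_0,r)$. Suppose that
$v\in L_2((0,t_0+\rho);H^1_2(B(x_0,r)))$ satisfies
\[
v\ge0\quad\mbox{and}\quad\partial_t(k*v)-\divv(ADv)\ge-g\qquad\mbox{in }Z,
\]
and that $g\ge0$ and $\Upsilon(t,x):=\int_0^{t_0}|\dot k(t-s)|\,v^-(s,x)\,ds$
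belong to $L_{q_1,q_2}(Z)$. Define $\tilde v,\tilde A,\tilde g$ on $Q$ by
evaluating $v$, $A$, $r^2(g+\Upsilon)$ at $(t_0+\rho t,x_0+rx)$, and let
\[
\tilde k(t)=r^2k(\rho t),\qquad\tilde l(t)=\rho r^{-2}l(\rho t),\qquad
\lambda=r^{-2}(1*l)(\rho).
\]
Then $(\tilde k,\tilde l)$ is $K$-normalised for every
$K\ge\overline c\max\{\lambda,\lambda^{-1}\}$, and
\[
\partial_t(\tilde k*\tilde v)-\divv(\tilde AD\tilde v)\ge-\tilde g
\ \mbox{ in }Q^*,\qquad
\|\tilde g\|_{L_{q_1,q_2}(Q)}
=r^{2-\frac N{q_2}}\rho^{-\frac1{q_1}}\|g+\Upsilon\|_{L_{q_1,q_2}(Z)} .
\]
\end{lemma}

\begin{proof}
We have $\tilde k*\tilde l=1$. Monotonicity of $l$ and (K1) give
\[
\tilde l(1)\le\lambda=\|\tilde l\|_{L_1(0,1)}\le\|\tilde l\|_{L_{p_0}(0,1)}
\le\overline c\,\tilde l(1),
\]
which proves the first assertion. For $t>t_0$ we have
$\partial_t\int_0^{t_0}k(t-s)v(s,x)\,ds\le\Upsilon(t,x)$. A change of variables
therefore yields the differential inequality in $Q$, as well as the formula for
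the norm. To pass to $Q^*$, let $0\le\eta\in C_0^\infty(Q^*)$ and test with
$\chi_\ve(t)\eta$, where $\chi_\ve$ is smooth and nondecreasing, $\chi_\ve=0$ for
$t\le\ve$ and $\chi_\ve=1$ for $t\ge2\ve$. The term
$-\int_Q\dot\chi_\ve\,\eta\,(\tilde k*\tilde v)$ on the left is nonpositive. We
drop it and let $\ve\to0$.
\end{proof}

In the rest of this section $(k,l)$ is a $K$-normalised pair.

\subsection{A chain rule}

\begin{lemma}\label{chain}
Let $v\in L_2((0,1);H^1_2(B))$, $F\in L_2(Q;\R^N)$ and $g\in L_1(Q)$ satisfy
$\partial_t(k*v)-\divv F\ge-g$ in $Q^*$. Let $I$ be a closed interval containing
$0$ and the values of $v$. Suppose that $H\in C^1(I)$ is concave, $H(0)=0$, and
$H'$ is nonnegative, bounded and Lipschitz. Then
\[
\partial_t\big(k*H(v)\big)-\divv\big(H'(v)F\big)
\ge-H'(v)g-\big(F\,|\,D[H'(v)]\big)\quad\mbox{in }Q^*.
\]
\end{lemma}

\begin{proof}
First let $y\in C^1([0,1];I)$ with $y(0)=0$, and fix $t\in(0,1)$. The function
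\[
P(s)=H(y(t))+H'(y(t))\big(y(s)-y(t)\big)-H(y(s))
\]
is nonnegative and $O(|t-s|)$. Since $sk(s)\le(1*k)(s)\to0$ as $s\to0$,
integration by parts gives
\begin{equation}\label{concave}
\begin{split}
\partial_t\big(k*H(y)\big)(t)-H'(y(t))\,\partial_t(k*y)(t)
&=-\int_0^tk(t-s)\dot P(s)\,ds\\
&=k(t)P(0)+\int_0^t|\dot k(t-s)|P(s)\,ds\ \ge\ 0 .
\end{split}
\end{equation}

Let $v_\ve,F_\ve,g_\ve$ be the convolutions in time of $v,F,g$ with a nonnegative
mollifier supported in $(0,\ve)$. Convolutions commute, so
$\partial_t(k*v_\ve)-\divv F_\ve\ge-g_\ve$ in $Q^*$, and now
$\partial_t(k*v_\ve)\in L_2(Q)$. By approximation we may test this inequality
with the bounded function $\eta H'(v_\ve)$, where $0\le\eta\in C_0^\infty(Q^*)$.
For a.a.\ $x$, \eqref{concave} applies to $y=v_\ve(\cdot,x)$. Hence
\[
\int_Q\Big(-\eta_t\,[k*H(v_\ve)]+\big(F_\ve\,|\,D[\eta H'(v_\ve)]\big)
+\eta H'(v_\ve)g_\ve\Big)\ge0 .
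\]
As $\ve\to0$, we have $H(v_\ve)\to H(v)$ and $F_\ve\to F$ in $L_2$, and
$g_\ve\to g$ in $L_1$. Along a subsequence, $H'(v_\ve)\to H'(v)$ boundedly a.e.\
and weakly in $L_2((0,1);H^1_2(B))$. We can therefore pass to the limit.
\end{proof}

\subsection{Scalar inequalities and an embedding}

Part (ii) of the next lemma is the weak Harnack inequality for functions of time
alone. It rests on the lower bound for $l$, which is why no lower bound for
$-\dot k$ will be needed.

\begin{lemma}\label{scalar}
Let $Y,E,G\in L_1(0,1)$ be nonnegative.
\begin{itemize}
\item[(i)] If $\partial_t(k*Y)\le G-E$ in $(-\infty,1)$, then
$\|E\|_{L_1(0,1)}+\|Y\|_{L_{p_0}(0,1)}\le2K\|G\|_{L_1(0,1)}$.
\item[(ii)] If $\partial_t(k*Y)\ge E-G$ in $(-\infty,1)$, then for a.a.\
$t\in(0,1)$
\[
\|E\|_{L_1(0,t)}+\|Y\|_{L_{p_0}(0,t)}\le2K^2\big(Y(t)+(l*G)(t)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
All distributions involved vanish for $t<0$, so they can be convolved with $l$
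and with $1$. We have $l*\partial_t(k*Y)=Y$ and $1*\partial_t(k*Y)=k*Y\ge0$. In
case (i) this gives $Y\le l*G$ and $1*E\le1*G$, and Young's inequality yields the
claim.

In case (ii), $\mu:=\partial_t(k*Y)+G\ge E$ is a nonnegative distribution, hence
a Radon measure on $[0,1)$, and $Y+l*G=l*\mu$. Thus
$\|E\|_{L_1(0,t)}\le\mu([0,t))$, and $\|Y\|_{L_{p_0}(0,t)}\le K\mu([0,t))$ by
Minkowski's inequality. Finally, $l\ge K^{-1}$ implies
$\mu([0,t))\le K(l*\mu)(t)$.
\end{proof}

Let $\mathring H^1_2(B)$ be the closure of $C_0^\infty(B)$ in $H^1_2(B)$. The
Gagliardo--Nirenberg inequality \cite{Ni} states that for $q\in[1,\infty]$ with
$\theta:=N/(2q)<1$,
\begin{equation}\label{GN}
\|z\|_{L_{2q'}(B)}\le C(N,q)\,\|Dz\|_{L_2(B)}^\theta\|z\|_{L_2(B)}^{1-\theta},
\qquad z\in\mathring H^1_2(B).
\end{equation}
For $z\in L_2((0,1);\mathring H^1_2(B))$ we define
\[
\cE(z)=\int_Q|Dz|^2+\Big\|\int_Bz^2\,dx\Big\|_{L_{p_0}(0,1)} .
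\]

\begin{lemma}\label{embed}
Let $q_1,q_2,d$ be as in (H3). If $\cE(z)<\infty$, then, with
$C=C(N,p_0,q_1,q_2)$,
\[
\|z^2\|_{L_\kappa(Q)}\le C\cE(z),\qquad
\int_Q|g|z^2\le C\|g\|_{L_{q_1,q_2}(Q)}\,\cE(z)\,|\{z\ne0\}|^{d/\kappa'} .
\]
\end{lemma}

\begin{proof}
Put $E=\int_B|Dz|^2dx$, $Y=\int_Bz^2dx$ and $\theta=N/(2q_2)$. By \eqref{GN} and
(H3),
\[
\int_B|g|z^2\,dx\le C\|g\|_{L_{q_2}(B)}\,E^\theta\,Y^{p_0'/q_1}\,Y^d .
\]
Since $\frac1{q_1}+\theta+\frac{p_0'}{p_0q_1}+d=1$, H\"older's inequality in time
gives
\begin{equation}\label{interp}
\int_Q|g|z^2\le C\|g\|_{L_{q_1,q_2}(Q)}\,\cE(z)^{1-d}\,\|z^2\|_{L_1(Q)}^d .
\end{equation}
This computation is also valid with $(q_1,q_2,d)$ replaced by
$(\kappa',\kappa',0)$, and then it proves the first assertion by duality.
Consequently $\|z^2\|_{L_1(Q)}\le C\cE(z)|\{z\ne0\}|^{1/\kappa'}$. Inserting this
into \eqref{interp} proves the second assertion.
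\end{proof}

\section{Proof of the weak Harnack inequality}

\subsection{Reduction to the unit cylinder}

For $s\in(0,1)$ let $Q^s_-=(0,s/2)\times B_s$ and $Q^s_+=(1-s/2,1)\times B_s$.

\begin{theorem}\label{unit}
Let $(k,l)$ be $K$-normalised, let $A$ satisfy (H1) and (H2) on $Q$, and let
$q_1,q_2$ be as in (H3). Suppose that $u\in L_2((0,1);H^1_2(B))$ and
$g\in L_{q_1,q_2}(Q)$ are nonnegative and
\begin{equation}\label{super}
\partial_t(k*u)-\divv(ADu)\ge-g\quad\mbox{in }Q^*.
\end{equation}
Then for $\delta\in(0,1)$ and $0<p<\kappa$,
\[
\|u\|_{L_p(Q^\delta_-)}\le C\Big(\einf_{Q^\delta_+}u+\|g\|_{L_{q_1,q_2}(Q)}\Big),
\qquad C=C(\nu,\Lambda,\delta,N,p,p_0,q_1,q_2,K).
\]
\end{theorem}

This implies Theorem \ref{harnack}. Indeed, since $u\ge0$ and
$\partial_t(k*u_0)=ku_0\ge0$, we may apply Lemma \ref{scale} with $v=u$, $g=f^-$,
$\Upsilon=0$ and $\rho=2\tau\Phi(2r)$. By \eqref{kern}, $\lambda$ lies between
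$4$ and $8\tau$, so $K$ depends only on $\overline c$ and $\tau$. The cylinders
$Q_\pm$ are mapped onto $Q^\delta_\pm$.

It remains to prove Theorem \ref{unit}. In this section, constants depend only on
the quantities listed there. We fix
\[
\sigma=\frac{1+\delta}2,\qquad\bar p=\frac{p+\kappa}2,\qquad
\gamma_n=\bar p\,\kappa^{-n}\quad(n\ge0),
\]
and note that $\gamma_1<1$. Let $\cS$ be the set of all nonnegative
$u\in L_2((0,1);H^1_2(B))$ which satisfy \eqref{super} for some $g\ge0$ with
$\|g\|_{L_{q_1,q_2}(Q)}\le1$. For $u\in\cS$ put
\[
\Sigma(u)=\{u<1\}\cap Q^\sigma_+ .
\]

\subsection{A De Giorgi lemma}

We place the cut-off function in the truncation level. The iteration then runs on
a fixed cylinder and produces no commutators with $\partial_t(k*\cdot)$.

\begin{lemma}\label{degiorgi}
There is a constant $\ve_0>0$ such that every $u\in\cS$ with
$|\Sigma(u)|\le\ve_0$ satisfies $u\ge1/2$ a.e.\ in $Q^\delta_+$.
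\end{lemma}

\begin{proof}
Fix $\phi\in C^\infty(\overline Q)$ with $0\le\phi\le1$, $\phi=1$ on $Q^\delta_+$
and $\phi=0$ on $Q\setminus Q^\sigma_+$. Then
$|\partial_t(k*\phi)|=|k*\phi_t|\le C$, so $v=u-\phi\ge-1$ satisfies
$\partial_t(k*v)-\divv(ADu)\ge-(g+C)\one_Q$ in $Q^*$. For $j\ge0$ let
\[
h_j=\tfrac12-2^{-j-1},\qquad z_j=(\phi-u-h_j)^+,\qquad
m_j=\int_{\{z_j>0\}}(1+g).
\]
We have $z_j\le1$ and $\{z_j>0\}\subset\Sigma(u)$. Apply Lemma \ref{chain} on
$I=[-1,\infty)$ with $H(y)=-\frac12[(y+h_j)^-]^2$, for which
$H(v)=-\frac12z_j^2$ and $H'(v)=z_j$. Since $Du=D\phi-Dz_j$ on $\{z_j>0\}$,
\[
-(ADu|Dz_j)\ge\frac\nu2|Dz_j|^2-C\one_{\{z_j>0\}} .
\]
We test in $x$ with a function equal to $1$ on $B_\sigma$. The divergence term
drops out, and
\[
\partial_t\Big(k*\int_Bz_j^2\,dx\Big)
\le C\int_B(1+g)\one_{\{z_j>0\}}\,dx-\nu\int_B|Dz_j|^2\,dx
\quad\mbox{in }(-\infty,1).
\]
Lemma \ref{scalar}(i) gives $\cE(z_j)\le Cm_j$.

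Let $\beta=d/(2\kappa')$. We have $z_j>2^{-j-2}$ on $\{z_{j+1}>0\}$, and
$|\{z_j>0\}|\le\min\{\ve_0,m_j\}$. Hence Lemma \ref{embed} yields
\[
m_{j+1}\le4^{j+2}\int_Q(1+g)z_j^2\le C_14^jm_j\,|\{z_j>0\}|^{2\beta}
\le C_14^j\ve_0^\beta\,m_j^{1+\beta}.
\]
Moreover $m_0\le\int_Q(1+g)\le C_0$. Choose $\ve_0$ with
$C_1(C_0\ve_0)^\beta\le4^{-1/\beta}$. By induction, $m_j\le C_04^{-j/\beta}$ for
all $j$. Therefore $\phi-u\le1/2$ a.e.\ in $Q$.
\end{proof}

\subsection{Estimates for small positive powers}

It is essential that the constants in this subsection do not depend on $\gamma$
or $n$. By a cut-off function we mean $\psi\in C_0^\infty(B)$ with
$0\le\psi\le1$.

\begin{lemma}\label{energy}
Let $u\in\cS$, $0<\gamma\le\gamma_1$ and $w=(1+u)^{\gamma/2}$. Let $\psi$ be a
cut-off function and $Y=\int_B\psi^2w^2\,dx$. Then for a.a.\ $t\in(0,1)$
\begin{equation}\label{en}
\frac1\gamma\int_0^t\!\!\int_B\psi^2|Dw|^2+\|Y\|_{L_{p_0}(0,t)}
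\le C\Big(1+Y(t)+\gamma\Big(l*\int_B|D\psi|^2w^2\,dx\Big)(t)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{chain} on $I=[0,\infty)$ with $H(y)=(1+y)^\gamma-1$. Since
$H'\le1$ and $\partial_t(k*1)=k\ge0$, we obtain
\[
\partial_t(k*w^2)-\divv(2wADw)\ge\frac{4\nu(1-\gamma)}\gamma|Dw|^2-g
\quad\mbox{in }Q^*.
\]
We test in $x$ with $\psi^2$ and use
\[
4\psi w\,|(ADw|D\psi)|\le\frac{2\nu(1-\gamma)}\gamma\psi^2|Dw|^2
+\frac{2\Lambda^2\gamma}{\nu(1-\gamma)}|D\psi|^2w^2 .
\]
This gives, in $(-\infty,1)$,
\[
\partial_t(k*Y)\ge\frac{2\nu(1-\gamma_1)}\gamma\int_B\psi^2|Dw|^2\,dx
-C\gamma\int_B|D\psi|^2w^2\,dx-\int_Bg\,dx .
\]
As $q_1>p_0'$, H\"older's inequality shows that $l*\int_Bg\,dx\le C$ on $(0,1)$.
Now \eqref{en} follows from Lemma \ref{scalar}(ii).
\end{proof}

The first consequence is the usual gain of integrability.

\begin{lemma}\label{moser}
For all $u\in\cS$ and $n\ge1$,
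\[
\int_{Q^\delta_-}(1+u)^{\bar p}
\le\Big(C\int_{Q^\sigma_-}(1+u)^{\gamma_n}\Big)^{\kappa^n}.
\]
\end{lemma}

\begin{proof}
Let $\delta\le s'<s\le\sigma$, and let $\gamma,w$ be as in Lemma \ref{energy}.
Take a cut-off function $\psi$ supported in $B_s$ with $\psi=1$ on $B_{s'}$ and
$|D\psi|\le2/(s-s')$. We average \eqref{en} over $t\in(s'/2,s/2)$ and use $w\ge1$
and $\|l\|_{L_1(0,1)}\le K$. Together with Lemma \ref{embed} this gives
\[
\|w^2\|_{L_\kappa(Q^{s'}_-)}\le C\,\cE\big(\psi w\one_{\{t<s'/2\}}\big)
\le\frac C{(s-s')^3}\int_{Q^s_-}w^2 .
\]
Put $s_j=\delta+2^{-j}(\sigma-\delta)$ and
$I_j=\int_{Q^{s_j}_-}(1+u)^{\gamma_{n-j}}$ for $0\le j\le n$. We have shown that
$I_{j+1}\le(C8^jI_j)^\kappa$ for $j<n$, with $C\ge1$. Hence
$I_n^{\kappa^{-n}}\le I_0\prod_{j=0}^\infty(C8^j)^{\kappa^{-j}}$, and the product
converges.
\end{proof}

The second consequence links the early cylinder to the late one. It takes the
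place of the logarithmic estimates.

\begin{lemma}\label{link}
Let $u\in\cS$ and $0<\gamma\le\gamma_1$. If $u\le\gamma^{-1/\gamma}$ in $Q$, then
\[
|\Sigma(u)|\int_{Q^\sigma_-}(1+u)^\gamma\le C .
\]
\end{lemma}

\begin{proof}
The function $w=(1+u)^{\gamma/2}$ satisfies $w^2\le1+u^\gamma\le2/\gamma$. So for
a fixed cut-off function the last term in \eqref{en} is bounded by a constant,
and $Y\le C/\gamma$. Let $B'=B_{(1+\sigma)/2}$. We first take $\psi=1$ on $B'$,
multiply \eqref{en} by $\gamma$ and let $t\to1$. This gives
\begin{equation}\label{grad}
\int_0^1\!\!\int_{B'}|Dw|^2\le C .
\end{equation}
Next we take $\psi$ supported in $B'$ with $\psi=1$ on $B_\sigma$. Then
\eqref{en} shows that for a.a.\ $t\in(1/2,1)$
\[
\int_{Q^\sigma_-}w^2\le\|Y\|_{L_{p_0}(0,t)}\le C\Big(1+\int_{B'}w(t,y)^2\,dy\Big).
\]
If $(t,x)\in\Sigma(u)$, then $w(t,x)^2\le2$, and so
$w(t,y)^2\le4+2|w(t,y)-w(t,x)|^2$. We insert this and integrate over
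$(t,x)\in\Sigma(u)\subset(1/2,1)\times B'$. By Poincar\'e's inequality on $B'$,
\[
|\Sigma(u)|\int_{Q^\sigma_-}w^2
\le C+C\int_0^1\!\!\int_{B'}\!\int_{B'}|w(t,y)-w(t,x)|^2\,dy\,dx\,dt
\le C+C\int_0^1\!\!\int_{B'}|Dw|^2 .
\]
The claim follows from \eqref{grad}.
\end{proof}

\subsection{The final step}

\begin{proof}[Proof of Theorem \ref{unit}]
Divide $u$ and $g$ by an arbitrary number larger than
$2\einf_{Q^\delta_+}u+\|g\|_{L_{q_1,q_2}(Q)}$. Then $u\in\cS$ and
$\einf_{Q^\delta_+}u<1/2$, and we have to show that $\int_{Q^\delta_-}u^p\le C$.
By Lemma \ref{degiorgi}, $|\Sigma(u)|>\ve_0$.

For $n\ge1$ let
\[
M_n=\gamma_n^{-1/\gamma_n},\qquad u_n=\frac{M_nu}{M_n+u}.
\]
The sequence $M_n$ increases to infinity. The function $H(y)=M_ny/(M_n+y)$ is
concave on $[0,\infty)$ with $0\le H'\le1$, so $u_n\in\cS$ by Lemma \ref{chain}.
Since $u_n\le\min\{u,M_n\}$, we have $|\Sigma(u_n)|>\ve_0$, and Lemma \ref{link}
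gives $\int_{Q^\sigma_-}(1+u_n)^{\gamma_n}\le C$. On $\{u\le M_n\}$ we have
$u\le2u_n$. Lemma \ref{moser}, applied to $u_n$, thus yields a constant $C_2$
such that
\[
\int_{Q^\delta_-\cap\{u\le M_n\}}u^{\bar p}\le C_2^{\kappa^n},\qquad n\ge1 .
\]
We split $Q^\delta_-$ into the sets where $u\le M_1$ and where
$M_n<u\le M_{n+1}$. Since $1/\gamma_n=\kappa^n/\bar p$,
\[
\int_{Q^\delta_-}u^p
\le|Q|M_1^p+\sum_{n=1}^\infty M_n^{p-\bar p}\,C_2^{\kappa^{n+1}}
=|Q|M_1^p+\sum_{n=1}^\infty\Big(C_2^\kappa\,\gamma_n^{1-p/\bar p}\Big)^{\kappa^n}.
\]
The series does not depend on $u$. It converges because $p<\bar p$ and
$\gamma_n\to0$.
\end{proof}

\section{Proof of the H\"older regularity}

We now prove Theorem \ref{holder}. By linearity we may assume that
\[
\|u\|_{L_\infty(\Omega_T)}+\|u_0\|_{L_\infty(\Omega)}
+\|f\|_{L_{q_1,q_2}(\Omega_T)}\le1 .
\]
Let $2\vartheta$ be the distance from $V$ to the parabolic boundary. Then $V$ is
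contained in the open set
$V'=\{(t,x)\in\Omega_T:\ t>\vartheta,\ \dist(x,\partial\Omega)>\vartheta\}$.
Below, $C$ depends only on $\nu,\Lambda,N,p_0,q_1,q_2,\overline c$, while $c'$
and $C'$ may also depend on $\vartheta$, $t_*$ and $l(t_*)$.

\medskip
\noindent{\bf The cylinders.}
Fix $R\in(0,\vartheta]$ with $R^2<l(t_*)\min\{t_*,\vartheta/2\}$. Since
$(1*l)(t)\ge t\,l(t_*)$ for $t\le t_*$, we have $R<r_0$ and
$\Phi(R)<\min\{t_*,\vartheta/2\}$. For $j\ge0$ put $R_j=4^{-j}R$ and
$T_j=\Phi(R_j)$. Then
\begin{equation}\label{cyl}
T_{j+1}\le T_j/16,\qquad k(T_j/2)\le2R_j^{-2},\qquad
\min\{T_j,R_j\}\ge c'\,16^{-jp_0'} .
\end{equation}
The first two inequalities follow from \eqref{kern}. The third follows from
H\"older's inequality and (K1), which give
$R_j^2=(1*l)(T_j)\le(\overline c\,t_*)^{1/p_0}\,l(t_*)\,T_j^{1/p_0'}$.

Fix $(t_1,x_1)\in V'$ and set
\[
Z_j=(t_1-T_j,t_1)\times B(x_1,R_j),\qquad a_j=\einf_{Z_j}u,\qquad
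b_j=\esup_{Z_j}u,\qquad\omega_j=b_j-a_j .
\]
The sequence $\omega_j$ is nonincreasing and $\omega_0\le2$.

\medskip
\noindent{\bf The memory term.}
Fix $j$ and let $v$ be either $b_j-u$ or $u-a_j$. We apply Lemma \ref{scale} on
the ball $B(x_1,R_j)$ with $\rho=T_j/2$ and $t_0=t_1-\rho$. By \eqref{kern},
$\lambda\in[1/2,1]$, so we may take $K=2\overline c$. Since $t_0>T_0$, we have
$k(t)\le R^{-2}$ for $t>t_0$. For such $t$,
\[
\partial_t(k*v)-\divv(ADv)\ge-|f|-2k(t)\ge-g,\qquad g:=|f|+2R^{-2}.
\]
To estimate $\Upsilon$, let $x\in B(x_1,R_j)$. Then $v^-(s,x)$ vanishes for
$t_1-T_j<s<t_1$. It is at most $\omega_i-\omega_j$ for $t_1-T_i<s<t_1-T_{i+1}$,
$0\le i<j$, and at most $2$ for $s<t_1-T_0$. For $t>t_0$ and $i\le j$, we have by
\eqref{cyl}
\[
\int_0^{t_1-T_i}|\dot k(t-s)|\,ds\le k(t-t_1+T_i)\le k(T_i/2)\le2R_i^{-2}.
\]
It follows that
\[
R_j^2\,\Upsilon\le2\sum_{i=0}^{j-1}16^{i+1-j}(\omega_i-\omega_j)+4\cdot16^{-j}.
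\]
Furthermore, $R_j^{2-N/q_2}\rho^{-1/q_1}\le C'16^{-jd}$ by \eqref{cyl} and (H3).
The rescaled source term therefore satisfies
\begin{equation}\label{source}
\|\tilde g\|_{L_{q_1,q_2}(Q)}
\le C\sum_{i=0}^{j-1}16^{i-j}(\omega_i-\omega_j)+C'16^{-jd}.
\end{equation}

\medskip
\noindent{\bf Decay of the oscillation.}
By \eqref{cyl}, the rescaling maps $Z_{j+1}$ into $Q^{1/2}_+$. We apply
Theorem \ref{unit} with $p=1$ and $\delta=1/2$ to both choices of $v$ and add the
results. The two functions have the sum $\omega_j$, and their infima over
$Z_{j+1}$ have the sum $\omega_j-\omega_{j+1}$. Using \eqref{source} and
$\omega_{j+1}\le\omega_j$, we find
\begin{equation}\label{rec}
\omega_{j+1}\le C\sum_{i=0}^j16^{i-j}(\omega_i-\omega_{j+1})+C'16^{-jd}.
\end{equation}
With the constants from \eqref{rec}, put $L=\max\{2,32C'\}$ and choose
$\alpha\in(0,d)$ so small that
\[
C\sum_{n=0}^\infty16^{-n}\big(16^{(n+1)\alpha}-1\big)\le\frac12 .
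\]
This is possible because the sum tends to $0$ as $\alpha\to0$. We claim that
\begin{equation}\label{decay}
\omega_j\le L\,16^{-j\alpha}\quad\mbox{for all }j\ge0 .
\end{equation}
This holds for $j=0$. Suppose that it fails for the first time at the index
$j+1$, so that $\omega_{j+1}>X:=L\,16^{-(j+1)\alpha}$. Then
$\omega_i-\omega_{j+1}\le X(16^{(j+1-i)\alpha}-1)$ for $i\le j$, and
$C'16^{-jd}\le X/2$. Now \eqref{rec} gives $\omega_{j+1}\le X$, a contradiction.

\medskip
\noindent{\bf Conclusion.}
Let $(s,y),(t,x)\in V'$ be Lebesgue points of $u$ with $s\le t$, and suppose that
their distance is less than $c'16^{-jp_0'}$. By \eqref{cyl}, both lie in $Z_j$ if
we take $x_1=x$ and $t_1$ slightly larger than $t$. Hence \eqref{decay} gives
$|u(t,x)-u(s,y)|\le L\,16^{-j\alpha}$. We choose $j$ as large as possible, and use
$|u|\le1$ for points at distance at least $c'$. Thus
\[
|u(t,x)-u(s,y)|\le C'\,|(t,x)-(s,y)|^{\alpha/p_0'}
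\]
for all Lebesgue points in $V'$. This proves Theorem \ref{holder} with
$\ve=\alpha/p_0'$. \hfill$\square$

\end{document}
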